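\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathbb F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ASp}{\mathrm{ASp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Neighborly Regular Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
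We classify, in every rank, the finite neighborly abstract regular polytopes that are vertex-describable, meaning that their faces are determined by their vertex sets. Apart from the simplices, two polyhedra with six vertices, and the 11-cell, they form three infinite families coming from symplectic groups over the fields with two and four elements. For vertex-describable regular polytopes, this solves a problem of Schulte and Weiss. It follows that the only vertex-describable regular polytopes of rank at least three with a prime number of vertices are simplices and the 11-cell. We also find those of rank at least four with $2b$ vertices, for each prime $b\geq 11$.
\end{abstract}

\section{Introduction}

A map or abstract polytope is \emph{neighborly} if every two of its vertices are joined by an edge. The symmetric embeddings of complete graphs are a classical part of the theory of maps, settled by Biggs~\cite{Biggs}, James and Jones~\cite{JJ}, and Wilson~\cite{Wilson}. Jones and Ma\v{c}aj~\cite{JM} have since treated the regular maps whose groups are primitive on the vertices.

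In higher rank, the best known neighborly regular polytopes are the simplices and the 11-cell of Gr\"unbaum and Coxeter~\cite{Coxeter}. Problem~33 of Schulte and Weiss~\cite{SW} asks for a characterization of the finite neighborly regular or chiral polytopes, and they point out that the group must be doubly transitive on the vertices. Leemans, O'Reilly-Regueiro and Schulte reported on neighborly polytopes in a lecture~\cite{LOS}, but we know of no published classification beyond rank three.

The same problem arises when polytopes are sorted by their number of vertices. Cunningham and Mixer~\cite{CM} classified the regular polyhedra for which this number is a prime or twice a prime, using the fact that the vertex stabilizer is dihedral. In higher rank the stabilizer can be far more complicated, and Burnside's theorem on groups of prime degree leads directly to neighborly polytopes.

An explicit list requires some nondegeneracy condition: for every regular polytope $\mathcal K$, the group $\Sym(3)\times\G(\mathcal K)$ gives a neighborly regular polytope with three vertices. We use the standard condition that the polytope be \emph{vertex-describable}, so that each face is determined by its vertex set. This holds whenever the faces form a lattice.

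Under this condition we solve the regular case of the problem in all ranks (Theorem~\ref{thm:main}). The polytopes are the simplices, $\{3,5\}_5$, $\{5,5\}_3$, the 11-cell, and the three infinite families in Table~\ref{tab:families}. Only three of them, other than the simplices, are lattices. We then carry the two classifications of~\cite{CM} to vertex-describable polytopes of higher rank, and answer the question about $q=v-1$ left open there. We do not treat chiral polytopes, or polytopes of higher rank that are not vertex-describable. The proof uses the list of finite doubly transitive groups, and hence the classification of finite simple groups. It uses no computer calculations.

Strings of transvections over $\F_{2^e}$, $e\geq2$, were used to build polytopes of high rank by Brooksbank, Ferrara and Leemans~\cite{BFL}, and the facets in our third family are of that kind. We claim no novelty for individual small members of our families; compare the atlas~\cite{Hartley} and the polytopes related to Weyl groups of type $E$ in~\cite{McMullen}.

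Section~\ref{sec:def} collects the tools, and Section~\ref{sec:families} constructs the three families. In Section~\ref{sec:groups} we reduce the problem to symplectic groups, which are analyzed in Section~\ref{sec:symp}. Sections~\ref{sec:prime} and~\ref{sec:valency} contain the applications.

\section{Definitions and Preliminary Results}
\label{sec:def}

\subsection{Abstract polytopes}

We follow~\cite{ARP}. All polytopes are finite, and groups act on the right. The group $\G$ of a regular $n$-polytope $\calP$ is generated by involutions $\rho_0,\dots,\rho_{n-1}$, where $\rho_j$ and $\rho_k$ commute if $|j-k|\geq2$. The \emph{type} of $\calP$ lists the orders of the products $\rho_{k-1}\rho_k$. Put
\[ A_k=\gen{\rho_0,\dots,\rho_{k-1}},\qquad B_k=\gen{\rho_k,\dots,\rho_{n-1}}, \]
with $B_k=1$ for $k\geq n$. By \cite[2E11 and 2E16]{ARP}, such a string of involutions comes from a regular polytope if and only if it satisfies the \emph{intersection condition}
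\[ A_k\cap B_j=\gen{\rho_j,\dots,\rho_{k-1}}\qquad(1\leq j\leq k<n). \]
The base $k$-face has automorphism group $A_k$ and stabilizer $A_k\times B_{k+1}$. If $x_0$ is the base vertex, the vertex set of this face is $\Omega_k=x_0A_k$. We also define vertices $x_{k+1}=x_k\rho_k$.

Since $\G$ is transitive on incident vertex-edge pairs, $\calP$ is neighborly exactly when $\G$ is doubly transitive on the vertices. In rank three we use the following known result.

\begin{theorem}[\cite{JJ,Wilson}]\label{thm:rank3}
The regular polyhedra whose edge graph is a complete graph $K_v$ with $v\geq4$ are the tetrahedron, the hemicube $\{4,3\}_3$, the hemi-icosahedron $\{3,5\}_5$, and $\{5,5\}_3$.
\end{theorem}

All of these except the hemicube are vertex-describable.

\subsection{Vertex-describable polytopes}

\begin{lemma}\label{lem:chain}
Let $\calP$ be a vertex-describable regular $n$-polytope, and let $0\leq k\leq n$.
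\begin{enumerate}
\item $A_k$ is faithful on $\Omega_k$, and every automorphism preserving $\Omega_k$ acts on it like an element of $A_k$.
\item $B_{k+1}$ is the pointwise stabilizer of $\{x_0,\dots,x_k\}$.
\item If $k\leq n-2$, then $\rho_k$ does not normalize $B_{k+1}$. In particular, no entry of the type is $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $A_k$ that fixes $\Omega_k$ pointwise fixes all faces of the base $k$-face, so it is trivial. The stabilizer of $\Omega_k$ is $A_k\times B_{k+1}$, and $B_{k+1}$ fixes $\Omega_k$ pointwise. This proves (a).

For (b), let $K$ be the pointwise stabilizer of $x_0,\dots,x_k$, with $k\geq1$. By induction $K\leq B_k$, so $\rho_0,\dots,\rho_{k-2}$ centralize $K$. Also $\rho_{k-1}$ normalizes $K$, since it fixes $x_0,\dots,x_{k-2}$ and interchanges $x_{k-1}$ and $x_k$. Hence $K$ fixes $x_0A_k$ pointwise, and $K=B_{k+1}$ by (a).

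If $\rho_k$ normalized $B_{k+1}$, then $B_{k+1}$ would fix $x_{k+1}$ and so equal $B_{k+2}$. This gives (c).
\end{proof}

Conversely, a regular polytope satisfying (a) and (b) is vertex-describable, since $\Omega_k$ then has the same stabilizer as the base $k$-face.

\subsection{Symplectic and orthogonal groups}

Let $V$ be a vector space over $\F=\F_2$ or $\F_4$ with a nondegenerate alternating form $(\,,)$, and let $Q$ be a quadratic form with this polar form. We use Witt's theorem and other standard facts from~\cite{Taylor} freely. Let $\ASp(V)$ be the group of affine maps with symplectic linear part. An element $g$ is \emph{supported on} a subspace $T$ if $xg-x\in T$ for all $x$. For linear $g$, this says that $g$ fixes $T^\perp$ pointwise. Elements supported on perpendicular subspaces commute. We write $\Sp[T]$ and $\Or[T]$ for the subgroups of $\Sp(V)$ and $\Or(Q)$ supported on $T$.

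For $u\neq0$, define the involutions
\[ t_u:x\mapsto x+(x,u)u,\qquad r_u:x\mapsto x+(x,u)u+u. \]
The transvection $t_u$ preserves $Q$ if and only if $Q(u)=1$. If $(u,w)=1$, $g\in\{t_u,r_u\}$, and $\tau$ is an element with $\tau^2=1$ that commutes with $g$ and $t_w$, then
\begin{equation}\label{eq:cube}
(g\,t_w\tau)^3=\tau.
\end{equation}
If $E$ is an additive group of eight mutually perpendicular vectors, then
\begin{equation}\label{eq:seven}
\prod_{0\neq u\in E}t_u=1,
\end{equation}
because a map of degree two sums to zero over $\F_2^3$.

Now let $\F=\F_2$. For perpendicular $z,w$ with $Q(z)=0$, the Eichler transformation
\[ e_{z,w}:x\mapsto x+(x,w)z+(x,z)w+Q(w)(x,z)z \]
preserves $Q$, and $e_{z,w}e_{z,w'}=e_{z,w+w'}$. For independent $z,w$ it equals $t_{w+z}t_w$ if $Q(w)=1$, and $t_{w+z}t_wt_z$ if $Q(w)=0$. If $T$ is nondegenerate and $z\in T^\perp$ is nonzero and singular, then
\begin{equation}\label{eq:parabolic}
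\Or[T\oplus\gen z]=\{e_{z,w}:w\in T\}\rtimes\Or[T].
\end{equation}
Let $Z(Q)$ be the zero set of $Q$, and let $G(Q)$ be the group of affine maps preserving $Q$. Then $G(Q)\cong\Sp(V)$, it contains $r_u$ for all nonzero $u\in Z(Q)$, and the stabilizer of $0$ is $\Or(Q)$. The actions of $G(Q)$ on $Z(Q)$, for $Q$ of plus or minus type, are the two usual doubly transitive actions of $\Sp(V)$.

\begin{lemma}\label{lem:gen}
Let $T'=T\oplus\gen a$ with $a\notin T^\perp$. Suppose that one of $T,T'$ is nondegenerate, and let $z$ span the radical of the other.
\begin{enumerate}
\item $\Sp[T]$ and $t_a$ generate $\Sp[T']$, except that $t_z$ must be added if $\F=\F_2$ and $\dim T=2$.
\item Let $Q(a)=1$. Then $\Or[T]$ and $t_a$ generate $\Or[T']$ if $\F=\F_4$, $\dim T\geq2$ and $Q(z)\neq0$. They also do so if $\F=\F_2$ and $\dim T\geq3$, unless $Q(z)=1$ and either $T'$ is a $4$-space of plus type or $T$ is a $4$-space of minus type.
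\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the subgroup generated. For (a), it suffices to show that $t_u\in K$ for all $u\in T'\setminus T$. If $T'$ is nondegenerate, then $t_a$ and the $t_{cz}$ generate $\SL_2(\F)$ on $\gen{a,z}$, and $\Sp[T]$ is transitive on $\{u\in T':(u,z)=c\}$ for each $c\neq0$. This gives the claim. If $T$ is nondegenerate, scale $z$ so that $a\in T+z$. Then $K$ contains $t_{w+z}$ for all nonzero $w\in T$. Conjugating the transvections of $\Sp[T]$ by these, and then by $\Sp[T]$, gives all $t_u$ with $u\notin\gen z$. Equation~\eqref{eq:seven} gives the $t_{cz}$, outside the stated exception.

For (b) we use two known facts, valid in the stated cases~\cite{BHR,KL}. First, if $T'$ is nondegenerate, then the stabilizer $\Or[T]$ of $z$ is maximal in $\Or[T']$. This settles that case. Second, if $T$ is nondegenerate, then $\Or[T]$ is irreducible on $T$ and maximal in $\Sp(T)$. If $Q(z)=0$, we are then done by~\eqref{eq:parabolic}.

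Otherwise scale $z$ so that $Q(z)=1$. The action of $\Or[T']$ on $T'/\gen z\cong T$ has kernel $\gen{t_z}$, and $K$ maps onto $\Sp(T)$ by maximality. The Dickson invariant is nontrivial on $K$, so $t_z\in K$ if $\Sp(T)$ is perfect. There remains the $4$-space of plus type over $\F_2$. Take a totally singular plane in $T$, with nonzero vectors $u_1,u_2,u_3$. Then $K$ contains each $t_{u_i+z}$ and $t_{u_1}t_{u_2}t_{u_3}=e_{u_1,u_2}$, so it contains $t_z$ by~\eqref{eq:seven}.
\end{proof}

\section{Three families of neighborly polytopes}
\label{sec:families}

In this section we construct the polytopes in Table~\ref{tab:families}. The dimension $m$ of $V$ is always even.

\begin{table}[h]
\begin{center}\small
\begin{tabular}{|l|l|l|l|l|}\hline
Polytope & Type & Vertices & Group & Range\\ \hline
$\calS(m,s)$ & $\{3^{s-1},4,c,4^{m-s-2}\}$ & $2^{m-1}+(-1)^{\lfloor s/4\rfloor}2^{m/2-1}$ & $\Sp_m(2)$ & $2\leq s<m$\\
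$\calS(m+1,s)$ & $\{3^{s-1},4,c,4^{m-s-2},3\}$ & $2^m$ & $\ASp_m(2)$ & $2\leq s<m$\\ \hline
$\calR(m)$ & $\{3^{m-4},4,4,4\}$ & $2^{m-1}-(-1)^{m/4}2^{m/2-1}$ & $\Sp_m(2)$ & $4\mid m$, $m\geq8$\\ \hline
$\calT(m+2)$ & $\{3^{m-1},5,4\}$ & $4^m$ & $\ASp_m(4){:}2$ & $m\geq2$\\ \hline
\end{tabular}
\caption{The three families. The first argument is the rank, and $m$ and $s$ are even. Exponents in a type denote repetition. We have $c=6$ if $4\mid s$, and $c=4$ otherwise.}
\label{tab:families}
\end{center}
\end{table}

\subsection{The polytopes $\calS(n,s)$}
\label{sec:S}

Let $s$ be even with $2\leq s\leq m$, and call $k$ \emph{special} if $k$ is even and $s\leq k<m$. Let $V$ have basis $a_0,\dots,a_{m-1}$ over $\F_2$. Put $(a_{k-1},a_k)=1$ if $k$ is not special, and make all other pairs of basis vectors perpendicular. Put $Q(a_k)=0$ if $k$ is zero or special, and $Q(a_k)=1$ otherwise.

Let $U_k=\gen{a_0,\dots,a_{k-1}}$. For even $k<m$, the space $U_k$ is nondegenerate and the radical of $U_{k+1}$ is spanned by
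\[ z_k=a_0+a_2+\dots+a_k\quad(k<s),\qquad z_k=a_k\quad(k\geq s). \]
The space $V$ is the perpendicular sum of the planes $\gen{z_k,a_{k+1}}$, and $Q(z_k)=1$ exactly when $k<s$ and $k\equiv2\pmod4$. The \emph{standard generators with parameter $s$} are the following elements of $G(Q)$:
\[ \rho_0=r_{a_0},\qquad \rho_k=e_{z_k,z_{k-2}}\ \ (k\text{ special}),\qquad \rho_k=t_{a_k}\ \ (\text{other }k<m). \]
We also put $\rho_m=t_{z_{m-2}}$. Each $\rho_k$ is supported on $U_{k+1}\cap U_{k-1}^\perp$ (with $U_{-1}=0$ and $U_{m+1}=V$), so nonconsecutive generators commute. With $x_0=0$, we get $x_k=a_0+\dots+a_{k-1}$ for $k\leq m$.

For $k<s$, the generator $\rho_k$ acts on $\{x_0,\dots,x_s\}$ as the transposition $(x_k\ x_{k+1})$, and $A_s$ is the group of the $s$-simplex. If $s<m$, then $A_{s+1}$ satisfies the relations of the Coxeter group $[3^{s-1},4]$. It acts on $\Omega_{s+1}=\{x_0,\dots,x_s\}+\gen{z_s}$ as the full group of a cross-polytope, and so it is that Coxeter group.

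\begin{lemma}\label{lem:sections}
If $s+2\leq k\leq m$ and $1\leq j\leq k$, then $\gen{\rho_j,\dots,\rho_{k-1}}=\Or[U_k\cap U_{j-1}^\perp]$.
\end{lemma}

\begin{proof}
First let $k$ be even, put $T_j=U_k\cap U_{j-1}^\perp$, and use downward induction on $j$. The claim is clear for the singular line $T_k$ and the hyperbolic plane $T_{k-1}$. In general, $T_j$ is nondegenerate for odd $j$, and $T_j=T_{j+1}\oplus\gen{z_{j-2}}$ for even $j$. The $4$-space $T_{k-3}$ has plus type exactly when $Q(z_{k-4})=0$, and two successive vectors $z_i$ are never both nonsingular. So the exceptions in Lemma~\ref{lem:gen}(b) do not arise, and that lemma gives the step for every $j$ that is not special.

Let $j$ be special. If $Q(z_{j-2})=0$, then $\rho_j=e_{z_{j-2},z_j}$. The images of $z_j$ under $\Or[T_{j+1}]$ span $T_{j+1}$, so \eqref{eq:parabolic} gives the step. If $Q(z_{j-2})=1$, then $(\rho_{j+1}\rho_j)^3=t_{z_{j-2}}$, so the group contains $t_{z_j+z_{j-2}}$. Now Lemma~\ref{lem:gen}(b) applies, unless $j=k-2$, in which case both groups have order $12$.

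Now let $k$ be odd, so that $z=z_{k-1}$ is singular. Put $T=U_{k-1}\cap U_{j-1}^\perp$. By~\eqref{eq:parabolic} applied to $U_{k-1}$, the group on the right is $\{e_{z,w}:w\in T\}\,\Or[T]$. This is trivial for $j=k$. For $j<k$, the group on the left contains $\Or[T]$ and $e_{z,z_{k-3}}$, so it suffices that the images of $z_{k-3}$ under $\Or[T]$ span $T$. For $j=k-1$ this is clear. For smaller $j$ the images are all the singular vectors outside the radical of $T$, and these span $T$ since $T$ contains a hyperbolic plane.
\end{proof}

\begin{proposition}\label{prop:S}
Let $s<m$ and $n\in\{m,m+1\}$. Then $\rho_0,\dots,\rho_{n-1}$ define a neighborly vertex-describable regular polytope $\calS(n,s)$. Its group is $G(Q)$ acting on $Z(Q)$ if $n=m$, and $\ASp(V)$ acting on $V$ if $n=m+1$.
\end{proposition}

\begin{proof}
Let $s+2\leq k\leq m$. The group $A_k$ contains $\Or[U_k]$, which is transitive on the singular vectors outside the radical of $U_k$, and $\rho_0$ moves the vectors of the radical to such vectors. Hence $\Omega_k=Z(Q)\cap U_k$, and $A_m=G(Q)$.

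If $n=m$, then $B_j=\Or[U_{j-1}^\perp]$ for $j\geq1$ by Lemma~\ref{lem:sections}. If $n=m+1$, then $B_j=\Sp[U_{j-1}^\perp]$ by Lemma~\ref{lem:gen}(a) and downward induction. Indeed, for special $j$ (including $j=m-2$), we have $t_{z_j}\in B_{j+1}$. So $B_j$ contains $t_{z_j+z_{j-2}}t_{z_{j-2}}$, and by~\eqref{eq:cube} it contains both factors. This identifies the group, and shows that $B_{j+1}$ is the pointwise stabilizer of $x_0,\dots,x_j$.

For $k\leq s+1$, the intersection condition now follows from the action on the cross-polytope. For larger $k$ we have $A_k\cap B_j\leq\Or[U_k\cap U_{j-1}^\perp]$, and it follows from Lemma~\ref{lem:sections}.

It remains to check Lemma~\ref{lem:chain}(a). For $k\leq s$, the group $A_k$ is the symmetric group on $\Omega_k$. An affine map preserving $\Omega_{s+1}$ preserves the antipodal pairs, since $z_s$ is the only difference shared by more than two pairs of its points. For $k\geq s+2$, an affine map preserving $\Omega_k$ and fixing $0$ restricts to an isometry of $U_k$, and each such isometry is induced by exactly one element of $\Or[U_k]$.
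\end{proof}

The types in Table~\ref{tab:families} follow from $(t_a\rho)^2=t_at_{a\rho}$, and the type of $Q$ from the decomposition of $V$ into planes.

\subsection{The polytopes $\calR(n)$}
\label{sec:R}

Let $m\geq8$ be divisible by $4$, and let $V=U\perp W$ over $\F_2$. Here $U=\gen{a_0,\dots,a_{m-5}}$ is the quadratic space above with dimension and parameter $m-4$, and $W$ is a $4$-space of plus type. The nine nonzero singular vectors of $W$ form a $3\times3$ grid, two of them being perpendicular when they share a row or column. The group $\Or[W]$, of order $72$, is the automorphism group of the grid.

Label the grid by $\F_3^2$, and let $z$ and $z'$ have labels $(0,0)$ and $(1,0)$. Put $a_{m-4}=z_{m-6}+z$, so that $Q(a_{m-4})=1$. Let $\rho_0=r_{a_0}$ and $\rho_k=t_{a_k}$ for $1\leq k\leq m-4$. For $\varepsilon=\pm1$, define three elements of $\Or[W]$ by
\[ \rho_{m-3}:(i,j)\mapsto(1-i,\varepsilon j),\qquad \rho_{m-2}:(i,j)\mapsto(j,i),\qquad \rho_{m-1}:(i,j)\mapsto(i,-j). \]
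The last two fix $a_{m-4}$, so nonconsecutive generators commute.

\begin{proposition}\label{prop:R}
For $\varepsilon=1$, these elements define a neighborly vertex-describable regular polytope $\calR(m)$, with group $G(Q)$ acting on $Z(Q)$. For $\varepsilon=-1$, the subgroup $A_{m-1}$ is already transitive on $Z(Q)$.
\end{proposition}

\begin{proof}
If $\varepsilon=1$, let $y_0$ be the singular vector labeled $(2,2)$. If $\varepsilon=-1$, let $y_0$ be the sum of the three vectors with $i+j=2$, which is nonsingular. In both cases $(y_0,z)=1$, and $\gen{\rho_{m-3},\rho_{m-2}}$, of order $8$ or $12$, is the stabilizer of $y_0$ in $\Or[W]$. The vector
\[ y=y_0+a_1+a_3+\dots+a_{m-5} \]
has $Q(y)=Q(y_0)$ and $(y,a_0)=1$, and is perpendicular to $a_1,\dots,a_{m-4}$. Thus $A_{m-1}$ fixes $y$.

For $1\leq j\leq m-3$, let $T_j=\gen{y,a_0,\dots,a_{j-2}}^\perp$. Then $T_{m-3}=W\cap y_0^\perp$, $T_j=T_{j+1}\oplus\gen{a_j}$, and $T_j$ is nondegenerate for even $j$. The $4$-space $T_{m-4}$ is the perpendicular sum of $\gen{y_0,a_{m-4}}$ and a hyperbolic plane, so it has plus type exactly when $Q(y_0)=0$. The radical of $T_{m-5}$ is spanned by $y_0+a_{m-5}$. So the exceptions in Lemma~\ref{lem:gen}(b) do not arise, and
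\begin{equation}\label{eq:facet}
\gen{\rho_j,\dots,\rho_{m-2}}=\Or[T_j]\qquad(1\leq j\leq m-3).
\end{equation}
In particular, $A_{m-1}$ contains the stabilizer of $y$ in $\Or(Q)$. This has two orbits on $Z(Q)\setminus\{0,y\}$, given by the value of $(x,y)$, and $\rho_0$ joins them to each other and to $0$. Hence $\Omega_{m-1}=Z(Q)\setminus\{y\}$, and $A_{m-1}$ is the stabilizer of $y$ in $G(Q)$. This proves the claim for $\varepsilon=-1$.

Let $\varepsilon=1$. We have $B_{m-3}=\Or[W]$. By Lemma~\ref{lem:gen}(b) and the action on the grid, the generated group is $G(Q)$, and each $B_{j+1}$ is the pointwise stabilizer of $x_0,\dots,x_j$. As before, $A_{m-2}$ is the group of the cross-polytope on $\{x_0,\dots,x_{m-3}\}+\gen{z+z'}$. For $k\leq m-2$, the intersection condition and Lemma~\ref{lem:chain}(a) follow as in Proposition~\ref{prop:S}. For $k=m-1$, they follow from~\eqref{eq:facet}, the action of $\gen{\rho_{m-3},\rho_{m-2}}$ on the square $\{0,1\}^2$, and the description of $\Omega_{m-1}$.
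\end{proof}

\subsection{The polytopes $\calT(n)$}

Take the symplectic space and standard generators of Section~\ref{sec:S} with $s=m\geq2$, and extend scalars to $\F_4=\{0,1,\omega,\omega^2\}$. Let $\varphi$ square all coordinates. This time put $a_m=\omega z_{m-2}$, $\rho_m=t_{a_m}$ and $\rho_{m+1}=\varphi$.

\begin{proposition}\label{prop:T}
The elements $\rho_0,\dots,\rho_{m+1}$ define a neighborly vertex-describable regular polytope $\calT(m+2)$, with group $\ASp(V)\gen\varphi$ acting on $V$.
\end{proposition}

\begin{proof}
Nonconsecutive generators commute, and $U_{j-1}^\perp=\gen{a_j,\dots,a_m}$. We have $B_m=\Sp[\gen{a_m}]\gen\varphi$, so Lemma~\ref{lem:gen}(a) gives $B_j=\Sp[U_{j-1}^\perp]\gen\varphi$ for $1\leq j\leq m+1$. This identifies the group and the pointwise stabilizers. Since $A_m$ is the group of a simplex, only $A_{m+1}$ needs further study.

Let $Q$ now be the quadratic form over $\F_4$ with $Q(a_1)=\dots=Q(a_m)=1$. Then $Q(z_{m-2})=\omega$, so $\lambda=Q(a_0)$ and all the $Q(z_k)$ lie outside $\F_2$. The group $\gen{\rho_{m-1},\rho_m}$ has order $10$, so it is $\Or[\gen{a_{m-1},a_m}]$. By Lemma~\ref{lem:gen}(b),
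\[ \gen{\rho_j,\dots,\rho_m}=\Or[U_{j-1}^\perp]\qquad(1\leq j\leq m). \]

Let $Z=\{x:Q(x)\in\{0,\lambda\}\}$. If $\beta=(x,a_0)$, then $\rho_0$ changes $Q(x)$ by $(1+\beta)^2\lambda+\beta(1+\beta)$, which is $0$ or $\lambda$ for each $\beta\in\F_4$. So $A_{m+1}$ preserves $Z$. It is transitive on $Z$, since $\rho_0$ sends each singular $x\in a_0^\perp$ to a vector with $Q=\lambda$.

The set $Z$ is the zero set of the $\F_2$-quadratic form $\mathrm{Tr}(Q(x)/\lambda)$, whose polar form is not preserved by any element of $\Sp(V)\varphi$. If $g\in\Sp(V)$ preserves $Z$, then $Q(xg)-Q(x)$ is the square of a linear form and takes at most two values, so it is zero. Thus the stabilizer of $Z$ in $B_1$ is $\Or(Q)$. It follows that $A_{m+1}$ is the full stabilizer of $Z$, and that $A_{m+1}\cap B_j=\gen{\rho_j,\dots,\rho_m}$.
\end{proof}

\section{The possible automorphism groups}
\label{sec:groups}

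In this section and the next, $\calP$ is a neighborly vertex-describable regular polytope of rank $n\geq4$. By Lemma~\ref{lem:chain}, the stabilizer $B_2$ of $x_0$ and $x_1$ is nonabelian and generated by involutions. It is centralized by $\rho_0$, which interchanges these points. We go through the doubly transitive groups, as listed in~\cite[Tables 7.3 and 7.4]{Cameron}, using~\cite{ATLAS} for individual groups.

\subsection{The almost simple case}

\begin{proposition}\label{prop:simple}
If $\G$ is almost simple, then $\calP$ is a simplex or the 11-cell, or $\G=G(Q)$ acts on $Z(Q)$ with $\dim V\geq4$.
\end{proposition}

\begin{proof}
First, if $\rho_0$ is a transposition, then $\calP$ is a simplex. Indeed, suppose that $\rho_j=(x_j\ x_{j+1})$ for $j<k$. Then $\rho_k=(x_k\ x_{k+1})\tau$, where $\tau$ fixes $\Omega_{k+1}=\{x_0,\dots,x_{k+1}\}$ pointwise. Since $\tau=(\rho_{k-1}\rho_k)^3\in A_{k+1}$, we get $\tau=1$. We now consider the possible socles.

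\emph{Alternating groups in their natural action, and Mathieu groups} (including $M_{11}$ on $12$ points). Here $B_2$ is transitive on the remaining points, and $B_3$ fixes only one of them. Hence $\rho_0$ fixes all of them and is a transposition.

\emph{$\PSL_d(q)$ with $d\geq3$.} The group $B_2$ contains an elation with center $x_0$. Its conjugate by $\rho_0$ has center $x_1$, a contradiction.

\emph{$\PSL_2(q)$ with $q\geq5$.} As $B_2$ is nonabelian, $q$ is not prime. Taking $\{x_0,x_1\}=\{0,\infty\}$, we have $\rho_0:x\mapsto c/x^\sigma$ for a field automorphism $\sigma$ with $\sigma^2=1$. This commutes with all maps $x\mapsto a^2x$, so $a^{2\sigma}=a^{-2}$ for all $a\neq0$. Therefore $q=9$ and $\sigma\neq1$, and $\rho_0^2=1$ gives $c=\pm1$. Since $\rho_0$ does not commute with multiplication by a primitive element, $\G=\mathrm{P\Sigma L}_2(9)$. This is $\Sp_4(2)$ on $10$ points.

\emph{$\mathrm{PSU}_3(q)$ with $q\geq3$.} The two-point stabilizer in the socle is cyclic of order $(q^2-1)/\gcd(3,q+1)$. Conjugation by $\rho_0$ raises its elements to the power $-q$ or $-1$, and neither map is the identity.

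\emph{Suzuki and Ree groups} (including $\mathrm{P\Gamma L}_2(8)$ on $28$ points). The outer automorphism groups have odd order, so $\G$ is simple. Then $\G$ is not doubly transitive or $B_2$ is cyclic.

\emph{$\Sp_m(2)$ with $m\geq6$.} These are groups $G(Q)$.

\emph{$\PSL_2(11)$ on $11$ points.} Here $B_2\cong\Sym(3)$, so $n=4$. The 11-cell is the only regular $4$-polytope with this group~\cite{LS1}.

\emph{$\Alt(7)$ on $15$ points.} Here $B_2\cong\Alt(4)$ is not generated by involutions.

\emph{$Co_3$ on $276$ points.} Here $|B_2|=6531840$, while the centralizers of involutions have orders $2903040$ and $190080$.

\emph{$HS$ on $176$ points.} The group $B_1$ acts on the other points as the automorphism group of the Hoffman--Singleton graph acts on its edges (see~\cite[Section 13.1]{BCN}). Then $B_2\cong\mathrm{Aut}(\Sym(6))$ has orbits of lengths $12$, $72$ and $90$ on the edges other than $x_1$. The stabilizers are $\Sym(5)$, the Frobenius group $5{:}4$, and a group of order $16$, and one of these is $B_3$.

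The group $5{:}4$ is not generated by involutions. The group of order $16$ contains a Sylow subgroup $C_2\times C_4$ of the stabilizer $C_2\times5{:}4$ of an end of the edge, so it is not dihedral. But a $2$-group of rank at least three with no entry $2$ in its type has order at least $32$. So $B_3\cong\Sym(5)$, and the edge $x_2$ meets $x_1$. As $B_2=\gen{\rho_2,B_3}$, the element $\rho_2$ reverses the edge $x_1$. Then $B_4$ is the pointwise stabilizer of a path of length three, which is again $5{:}4$. This is a contradiction.
\end{proof}

\subsection{The affine case}

\begin{proposition}\label{prop:affine}
Suppose that $\G$ is affine, with $x_0=0$. Then either $\G=\ASp_m(2)$, or $\G=\ASp_m(4)\gen\varphi$. In the second case $n=m+2$, the vectors $x_1,\dots,x_m$ form a basis on which the form takes values in $\F_2$, and $\varphi=\rho_{m+1}$ squares the coordinates in this basis.
\end{proposition}

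\begin{proof}
If $B_1$ is semilinear over a field $\F_q$, then $x_1,\dots,x_{n-2}$ are independent over $\F_q$. Otherwise, let $x_{k+1}$ be the first to lie in the span of its predecessors. The group $B_{k+1}$ induces an abelian group of field automorphisms on that span, so it normalizes $B_{k+2}$, contrary to Lemma~\ref{lem:chain}(c).

By Hering's theorem~\cite[Appendix 1]{Liebeck}, the transitive linear group $B_1$ falls into one of the following cases.

\emph{$B_1\leq\mathrm{\Gamma L}_1(q)$, or $B_1\leq\GL_2(p)$ with $p$ prime, or $B_1=\SL_2(13)$ on $\F_3^6$.} Then $B_2$ is cyclic or $B_3=1$, which is impossible.

\emph{$\SL_d(q)\trianglelefteq B_1$ with $d\geq3$.} The group $B_3$ contains a transvection with center $\gen{x_1}$, and $\rho_1$ does not centralize it.

\emph{$\SL_2(5)\trianglelefteq B_1\leq\mathrm{\Gamma L}_2(9)$.} Here $n=4$, and $\rho_3$ conjugates the coordinates in the basis $x_1,x_2$. The linear subgroup $L$ of $B_1$ has projective image $\Alt(5)$, which has no element of order $4$. So the elements of $L\cap B_2$ have determinant $\pm1$. Thus $B_2$ and $\rho_1$ preserve $\pm x_1\wedge x_2$, and all elements of $L$ have determinant $\pm1$. But $L$ is transitive on nonzero vectors, since $B_1=B_2L$. So some element of $L$ has eigenvalues $\zeta$ and $\pm\zeta^{-1}$ with $\zeta$ of order $8$. Its projective order is $4$, a contradiction.

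\emph{$R=2^{1+4}\trianglelefteq B_1\leq\GL_4(3)$, with $B_1/R\leq\Sym(5)$.} The quotient is generated by involutions and has order divisible by $5$, so its order is $10$, $60$ or $120$. Hence $|B_2|$ is $4$, $24$ or $48$. The group $B_2$ acts faithfully on the $(-1)$-eigenspace of the involution of $R$ that fixes $x_1$, so it is abelian, $\SL_2(3)$ or $\GL_2(3)$. The first two are impossible. In $\GL_2(3)$, distinct commuting noncentral involutions have product $-1$. So $B_2$ would be generated by two involutions modulo its center, which is false.

\emph{$B_1=\Alt(6)$ or $\Alt(7)$ on $\F_2^4$, or $G_2(q)'\trianglelefteq B_1$ on $\F_q^6$ with $q$ even.} Here $B_2$ has no central involution. In the first two cases it is $\Sym(4)$ or $\PSL_3(2)$. In the third, such an involution would centralize a Sylow $2$-subgroup of $G_2(q)'$ and so be a long root element. Its centralizer would fix a line of the generalized hexagon, whereas $B_2$ fixes none. Now the translation by $x_1$ interchanges $0$ and $x_1$ and centralizes $B_2$, so it equals $\rho_0$. Thus the base $2$-face is a square, with $\Omega_2=\{0,x_1,x_2,x_1+x_2\}$.

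However, some element of $B_1$ permutes $x_1,x_2,x_1+x_2$ cyclically, contradicting Lemma~\ref{lem:chain}(a). For $\Alt(7)$ this follows from double transitivity on nonzero vectors, and for $\Alt(6)=\Sp_4(2)'$ from Witt's theorem. The group $G_2(q)$ has three orbits on $2$-subspaces. Each contains a subspace spanned by two weight vectors, on which a pair of opposite root subgroups induces $\SL_2(q)$. After squaring, the required element lies in $G_2(q)'$.

\emph{$\Sp_m(q)\trianglelefteq B_1\leq\mathrm{\Gamma L}_m(q)$ with $m\geq2$.} If $q=2$, then $\G=\ASp_m(2)$. Let $q>2$. The pointwise stabilizer of a hyperplane in $\Sp_m(q)$ is elementary abelian of order $q$, while $|B_{n-1}|=2$. So $x_1,\dots,x_{n-2}$ is a basis, and $\varphi=\rho_{n-1}$ applies a field automorphism of order two to the coordinates. The dihedral group $B_m$ has a normal elementary abelian subgroup of square order $q$. Hence $q=4$ and $|B_m|=8$.

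We may scale the form to take values in $\F_2$ on the basis. The quotient $B_1/\Sp_m(4)$ embeds in $\F_4^*\gen\varphi\cong\Sym(3)$. The image of each generator commutes with that of $\varphi$, so $B_1=\Sp_m(4)\gen\varphi$.
\end{proof}

\section{Polytopes with symplectic groups}
\label{sec:symp}

Three cases remain. In each, $V$ is a symplectic space of dimension $m$ over $\F_2$, $x_0=0$, and $G$ is a subgroup of $\G$.
\begin{itemize}
\item[(I)] $\G=G=G(Q)$.
\item[(II)] $\G=G=\ASp(V)$.
\item[(III)] $\G=\ASp_m(4)\gen\varphi$, the space $V$ is the fixed space of $\varphi$, and $G=\ASp(V)$.
\end{itemize}
In case (III), the generators $\rho_0,\dots,\rho_{m-1}$ commute with $\varphi$, so they lie in $G\times\gen\varphi$ and $\Omega_m\subseteq V$. In the next subsection we identify them with their restrictions to $V$.

Put $U_k=\gen{x_1,\dots,x_k}$ and $a_k=x_k+x_{k+1}$. The pointwise stabilizer in $G$ of a subspace of codimension two is nontrivial. So Lemma~\ref{lem:chain} shows that $n\geq m$, that $x_1,\dots,x_{m-1}$ are independent, and that $\rho_k$ centralizes the pointwise stabilizer of $U_{k+1}$ in $G$.

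\subsection{Determining the generators}

\begin{proposition}\label{prop:standard}
Either $\calP\cong\calR(m)$, or we may take $\rho_0,\dots,\rho_{m-1}$ to be the standard generators with some parameter $s\leq m$.
\end{proposition}

\begin{proof}
We need the centers of two stabilizers. Let $W$ be nondegenerate and $0\neq z\in W$. The center of $\Sp[W]_z$ is $\gen{t_z}$, since a central element commutes with $t_u$ for all nonzero $u\in W\cap z^\perp$. If $z$ is singular, \eqref{eq:parabolic} shows that the center of $\Or[W]_z$ is trivial unless $W$ is a $4$-space of plus type. In that case it is generated by $t_ut_{u+z}$, where $u\in W\cap z^\perp$ is nonsingular.

\medskip\noindent\emph{Step 1: the generator $\rho_0$.} This differs from $r_{a_0}$ by a central element of the stabilizer of $0$ and $a_0$. In cases (II) and (III), the only alternative to $r_{a_0}$ is the translation by $a_0$. The base $2$-face would then be a square with vertex set $U_2$, on which $G$ induces an element of order three. This contradicts Lemma~\ref{lem:chain}(a). In case (I) there is an alternative only for $\Sym(6)$ on $10$ points. The two choices are then a transposition and a triple transposition, and they are interchanged by an outer automorphism, which preserves this action. So we may assume that $\rho_0=r_{a_0}$.

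\medskip
Now let $k\leq m-2$ be even, and put $U=U_k$ and $W=U^\perp$. If $k=0$, put $z=a_0$ and go to Step~3. Otherwise, assume inductively that $U$ is nondegenerate and that $\rho_0,\dots,\rho_{k-1}$ are given by the formulas of Section~\ref{sec:S} for the basis $a_0,\dots,a_{k-1}$ of $U$, with a parameter $s\leq k$. Let $Q_k$ be the corresponding form on $U$. In case (I) it is the restriction of $Q$, since both vanish on $x_1,\dots,x_k$.

\medskip\noindent\emph{Step 2: the generator $\rho_k$.} Let $w=z_{k-2}$. Since $\rho_k$ fixes $U_{k-1}$ pointwise, it is supported on $\gen w\oplus W$. Hence $x_{k+1}=x_k+cw+z$, with $c\in\F_2$ and $0\neq z\in W$. Put $g=t_{w+z}$ if $c=1$. If $c=0$, put $g=e_{z,w}$, defined using $Q_k(w)$. The involutions $g$ and $\rho_k$ agree on $U_{k+1}$. So $\rho_k=g\tau$, where $\tau$ fixes $U_{k+1}$ pointwise, commutes with $g$ and $A_k$, and satisfies $\tau^2=1$. Since $\Omega_{k+1}\subseteq U_{k+1}$, no nontrivial element of $A_{k+1}$ fixes $U_{k+1}$ pointwise.

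If $s<k$, then $A_k$ contains $\Or[U]$ by Lemma~\ref{lem:sections}, and $\gen{a_0,w}$ is totally singular. Write $u_1,u_2,u_3$ for its nonzero vectors.

Suppose that $c=1$. Then $\tau=(\rho_{k-1}\rho_k)^3$, so $\tau=1$. If $s<k$, then $A_{k+1}$ contains each $t_{u_i+z}$ and $t_{u_1}t_{u_2}t_{u_3}$. By~\eqref{eq:seven} it contains $t_z$, which is impossible. So $s=k$, and $\rho_k$ is standard for the parameter $k+2$.

Suppose that $c=0$. If $s<k$, the product of the three conjugates $e_{z,u_i}\tau$ of $\rho_k$ is $\tau$, so $\tau=1$. In any event $g\in G$, since in case (I) we have $Q(z)=Q(x_{k+1})-Q(x_k)=0$. Thus $\tau$ is central in the pointwise stabilizer of $U_{k+1}$ in $G$. Therefore $\rho_k$ is standard, except possibly in the following \emph{twisted case}: $c=0$, $s=k$, and either $\tau=t_z$ in case (II) or (III), or $W$ is a $4$-space of plus type and $\tau=t_ut_{u+z}$ in case (I).

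\medskip\noindent\emph{Step 3: the generator $\rho_{k+1}$.} This is supported on $W$, and $z'=z\rho_{k+1}\neq z$. In this step we suppose that $(z,z')=1$. Then $\rho_{k+1}=t_{z+z'}\tau'$, where $\tau'$ fixes $U_{k+2}=U\perp\gen{z,z'}$ pointwise. One of $\rho_k$ and $\rho_k\rho_{k-1}\rho_k$ has the form $r_y$ or $t_y$ with $y\in U+z$. By~\eqref{eq:cube}, $\tau'\in A_{k+2}$. Outside the twisted case of (I), we have $\Omega_{k+2}\subseteq U_{k+2}$, and so $\tau'=1$. Thus the induction continues once we exclude the twisted case.

Consider it first in cases (II) and (III). Let $Q'$ be the form on $U_{k+2}$ with $Q'(a_j)=1$ for all $j<k$ and $Q'(z)=Q'(z')=0$. Then $Q'(w)=Q_k(w)+1$, so $\rho_k=gt_z$ is an Eichler transformation for $Q'$. Hence the linear part of every element of $A_{k+2}$ preserves $Q'$, while $t_z$ does not.

The antipodal map of the cross-polytope on $\Omega_{k+1}$ acts on $U_{k+1}$ as the translation by $z$. Its linear part on $U_{k+2}$ is therefore $1$ or $t_z$, and so it is $1$. Thus $A_{k+2}$ contains the translation by $z$. An invariant subspace containing $z$ contains in turn $z',w,a_{k-1},\dots,a_0$, so $\Omega_{k+2}=U_{k+2}$. This set is preserved by $\tau=t_z$, contradicting Lemma~\ref{lem:chain}(a).

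In case (I), choose $u$ perpendicular to $z'$ as well as $z$. Then $\tau'\in\gen{t_u}$, and $A_{k+2}$ and $\tau$ preserve $Z(Q)\cap u^\perp$. This set maps bijectively onto $u^\perp/\gen u\cong U_{k+2}$. There $\tau$ acts as $t_z$ and $\tau'$ acts trivially, so the same contradiction arises.

\medskip\noindent\emph{Step 4: the case $(z,z')=0$.} If $t_z\in G$, then $t_z$ fixes $U_{k+2}$ pointwise and does not commute with $\rho_{k+1}$. So we are in case (I), and $\gen{z,z'}$ is totally singular. If $\dim W\geq6$, choose $y\in W\cap\gen{z,z'}^\perp$ outside $\gen{z,z'}$. Then $e_{z,y}$ fixes $U_{k+2}$ pointwise, but $\rho_{k+1}$ does not preserve the image $\gen{z,y}$ of $e_{z,y}-1$. Hence $W$ is a $4$-space of plus type, and $k=m-4$.

Suppose that $k=0$ or $c=0$. The group $A_k$ commutes with translations by $W$, and $\rho_k$ and $\rho_{k+1}$ act trivially on $U_{k+2}/\gen{z,z'}$. So $\Omega_{k+2}=\Omega_k+Y$, where $\{0,z,z'\}\subseteq Y\subseteq\gen{z,z'}$. Also $z+z'\in Y$, since $\rho_k$ adds $z$ to $z'$ in the twisted case, and to $x_k+z'$ otherwise. Thus $\Omega_{k+2}$ is preserved by an element of $\Or[W]$ that permutes $z,z',z+z'$ cyclically. But in the twisted case $A_{k+2}$ fixes the point $x_0+\dots+x_k+z+z'$, and otherwise the linear parts of its elements fix $z+z'$. Either way Lemma~\ref{lem:chain}(a) fails.

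So $k>0$ and $c=1$. Then $z=a_0+a_2+\dots+a_k$, and $Q(z)=0$ gives $4\mid k$. The groups $B_{m-3}=\Or[W]$, $B_{m-2}$ and $B_{m-1}$ have orders $72$, $8$ and $2$, so $n=m$. Label the grid as in Section~\ref{sec:R}. Then $\rho_{m-1}$ is the element given there, as it fixes $z$ and $z'$. So is $\rho_{m-3}$, for some $\varepsilon$, as it interchanges them. Finally, $\rho_{m-2}$ fixes $z$ and does not commute with $\rho_{m-1}$, so it too has the given form after conjugating by $\rho_{m-1}$ if necessary. A facet of $\calP$ cannot contain every vertex, so Proposition~\ref{prop:R} gives $\varepsilon=1$ and $\calP\cong\calR(m)$.
\end{proof}

\subsection{Classification of the neighborly regular polytopes}

\begin{theorem}\label{thm:main}
A finite vertex-describable regular polytope of rank $n\geq3$ is neighborly if and only if it is one of the following:
\begin{itemize}
\item the $n$-simplex;
\item $\{3,5\}_5$ or $\{5,5\}_3$ $(n=3)$, or the 11-cell $(n=4)$;
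\item $\calS(n,s)$, where $s$ is even and $2\leq s\leq n-2$;
\item $\calR(n)$, where $n\geq8$ is divisible by $4$;
\item $\calT(n)$, where $n\geq4$ is even.
\end{itemize}
For $n\geq4$, the number of these polytopes is $(n-1)/2$ if $n$ is odd, $n/2+1$ if $n\equiv2\pmod4$, and $n/2+2$ if $4\mid n$.
\end{theorem}

\begin{proof}
The three families were verified in Section~\ref{sec:families}, and the other examples are classical (for the 11-cell, see also the next proof). They all have different types.

For the converse, Theorem~\ref{thm:rank3} and Propositions~\ref{prop:simple}, \ref{prop:affine} and~\ref{prop:standard} allow us to assume that we are in one of cases (I)--(III), with $\rho_0,\dots,\rho_{m-1}$ standard on $V$. Put $z=z_{m-2}$. In cases (I) and (II), we have $B_m=G\cap\gen{t_z}$. If $s<m$, then $\calP$ is $\calS(m,s)$ or $\calS(m+1,s)$, respectively. If $s=m$, then $\calP$ has type $\{3,\dots,3\}$ and is a simplex.

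In case (III), we have $B_m=\{1,t_z,t_{\omega z},t_{\omega^2z}\}\gen\varphi$. The generators $\rho_0,\dots,\rho_{m-2}$ centralize $t_z$ and $t_{\omega z}$, so they lie in $G$. So does $\rho_{m-1}$, as otherwise $\varphi\in A_m$ by the use of~\eqref{eq:cube} in Step~3. The involution $\rho_m$ does not commute with $\varphi$, so after conjugating by $\varphi$ we may take $\rho_m=t_{\omega z}$. If $s=m$, then $\calP\cong\calT(m+2)$.

Suppose that $s<m$. Then $A_m=G(Q_m)$ and $z$ is singular, so $A_{m+1}$ contains $t_{\omega u}$ for every nonzero singular $u\in V$. For distinct perpendicular vectors $u,u'$ of this kind, it contains $t_ut_{u'}t_{u+u'}$ and $t_{\omega u}t_{\omega u'}t_{\omega(u+u')}$. These generate all the maps
\[ x\mapsto x+c\big((x,u)u'+(x,u')u\big),\qquad c\in\F_4. \]
Take the perpendicular hyperbolic pairs $z,\ z'=z+a_{m-1}$ and $y=a_0,\ y'=a_0+a_1$. The choices $\{u,u'\}=\{z,y'\}$ and $\{y,z'\}$ generate $\SL_2(4)$ on the $\F_4$-span of $z$ and $y$. So $z$ and $\omega z$ lie in one orbit of the linear elements of $A_{m+1}$. Hence $A_{m+1}$ contains $t_z$, the translation $t_zr_z$, and the translations by all the vectors $u$ and $\omega u$. The base facet then contains every vertex, a contradiction.
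\end{proof}

\begin{corollary}
The finite neighborly regular polytopes of rank at least three that are lattices are the simplices, the hemi-icosahedron, the 11-cell, and the polytope $\calT(4)$ of type $\{3,5,4\}$ with $16$ vertices.
\end{corollary}

\begin{proof}
A lattice is vertex-describable. If it is neighborly, then so are its faces, since the edge on two vertices is their join. This excludes $\{5,5\}_3$, and also $\calS(n,s)$ and $\calR(n)$, which have cross-polytopes as faces. It excludes $\calT(n)$ for $n\geq6$, where $\Or(Q)$ has two orbits on $Z\setminus\{0\}$.

The simplices and the hemi-icosahedron are simplicial complexes. The other two polytopes have hemi-icosahedral facets and no multiple edges, so two faces with two common vertices share an edge. It is therefore enough to check that two facets around an edge have three common vertices if they are consecutive, and two otherwise. The facets of the 11-cell form a symmetric $2$-$(11,6,3)$ design, and there are three at each edge. In $\calT(4)$, coordinates in the basis $a_0,a_1$ give
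\[ Z=\{(0,0),(1,0),(1,1),(\omega,1),(0,\omega^2),(\omega,\omega^2)\}. \]
The other facets at the base edge are $Z\varphi$, $Zt_{a_0}$ and $Z\varphi t_{a_0}$, and they meet $Z$ in $3$, $2$ and $3$ points.
\end{proof}

\section{Polytopes with a prime or twice a prime number of vertices}
\label{sec:prime}

\subsection{A prime number of vertices}

\begin{theorem}
A vertex-describable regular polytope of rank at least three with a prime number of vertices is a simplex or the 11-cell.
\end{theorem}

\begin{proof}
The group $B_2$ is nontrivial and fixes two vertices, so $\G$ is not contained in a one-dimensional affine group. By Burnside's theorem it is doubly transitive. All the other polytopes in Theorem~\ref{thm:main} have an even number of vertices.
\end{proof}

\subsection{Twice a prime number of vertices}

Let $\mathcal K$ be a simplex or the 11-cell, with generators $\sigma_0,\sigma_1,\dots$. Its \emph{double} is its mix with a segment~\cite[Section 7A]{ARP}, with generators $(\sigma_0,-1),(\sigma_1,1),(\sigma_2,1),\dots$ in $\G(\mathcal K)\times\{\pm1\}$. For $k\geq2$, doubling replaces $A_k$ and $\Omega_k$ by their products with $\{\pm1\}$, and it leaves $B_1$ unchanged. It follows that the double is a vertex-describable regular polytope.

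\begin{theorem}
Let $b\geq11$ be prime. A vertex-describable regular polytope of rank $n\geq4$ with $2b$ vertices is a simplex, a cross-polytope, or the double of a simplex or of the 11-cell.
\end{theorem}

\begin{proof}
A primitive group of degree $2b$ is doubly transitive~\cite[Theorem 1.1]{ChengOxley}, and then Theorem~\ref{thm:main} leaves only the simplex. So assume that $\G$ is imprimitive. Note that $B_1$ is faithful on the neighbors of $x_0$: the kernel lies in $B_2$, so it is normalized by $\rho_0$ and by $B_1$.

\medskip\noindent\emph{Blocks of size two.} Let $\iota$ be the permutation interchanging the two vertices of each block, and let $K$ be the kernel of the action on blocks. By Lemma~\ref{lem:chain}(b), the vertices $x_0,\dots,x_{n-1}$ lie in different blocks. If $\G/K$ were solvable, it would be dihedral. Then $B_1$ would be a $2$-group acting faithfully on at most four neighbors, which is impossible for $n\geq4$.

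So $\G/K$ is doubly transitive, and its socle $S$ is $\Alt(b)$, $\PSL_d(q)$, $M_{11}$, $M_{23}$, or $\PSL_2(11)$ with $b=11$. The group $B_2$ contains the square of every element fixing the blocks of $x_0$ and $x_1$. The arguments of Proposition~\ref{prop:simple} for the alternating, linear and Mathieu groups apply to the group generated by these squares; it contains the required elations because $(d,q)\neq(3,2)$. Hence either $S=\Alt(b)$ and $\rho_0$ induces a transposition, or $S=\PSL_2(11)$. For these groups, the submodule $K\leq\F_2^b$ either lies in $\gen\iota$ or contains all vectors of even weight.

If $S=\Alt(b)$, then $\rho_0$ acts on the other $b-2$ blocks as $1$ or as $\iota$. In the first case, the argument at the start of Proposition~\ref{prop:simple} gives $\rho_k=(x_k\ x_{k+1})(x_k\iota\ \,x_{k+1}\iota)$ as long as $x_{k+1}$ lies in a new block. Transitivity forces $x_n=x_{n-1}\iota$ and $n=b$, so $\calP$ is a cross-polytope. In the second case the base $2$-face is a hexagon on three blocks, and Lemma~\ref{lem:chain}(a) gives $K\leq\gen\iota$. The same inclusion holds if $S=\PSL_2(11)$, since otherwise $\rho_0$, which centralizes $K\cap B_2$, would induce a transposition.

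So let $K\leq\gen\iota$. As $\iota$ is an odd permutation, $\G$ has a normal subgroup isomorphic to $S$. Its block stabilizer is perfect, so it has two orbits on vertices, preserved by $B_1$ and interchanged by $\rho_0$. We may thus write $\rho_0=(\bar\rho_0,-1)$ and $\rho_k=(\bar\rho_k,1)$ for $k\geq1$, where the bar denotes the action on blocks.

If $S=\Alt(b)$, then $\bar\rho_1$ centralizes $\Alt(b-3)$ and is a transposition. As before, so are the later generators, and $\calP$ is the double of a simplex. If $S=\PSL_2(11)$, then $B_1\cong\Alt(5)$ and $B_2\cong\Sym(3)$. In terms of the generators of the 11-cell, we may take $\bar\rho_2=\sigma_2$ and $\bar\rho_3=\sigma_3$. The commuting relations give $\bar\rho_0=\sigma_0$ and $\bar\rho_1\in\{\sigma_1,\sigma_1\sigma_3\}$. The first choice is the double of the 11-cell. With the second, $A_3$ contains $h=(\rho_0\rho_1)^3=(\sigma_3,-1)$ and $(h\rho_2)^3=(1,-1)$, so $\rho_3\in A_3$, which is impossible.

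\medskip\noindent\emph{No blocks of size two.} There are then two blocks of size $b$, interchanged by $\rho_0$. Let $\G^+$ be their stabilizer. The nonabelian group $B_2$ is faithful on the block of $x_1$, so $\G^+$ induces an almost simple group there. If $N$ is the kernel on the block of $x_0$, then $N\cap B_2$ is centralized by $\rho_0$ and hence trivial. So $N$ is semiregular on the block of $x_1$, and therefore $N=1$. The two actions of $\G^+$ are inequivalent, as otherwise the fixed points of $B_1$ would form a block of size two.

One possibility is $\G=\mathrm{PGL}_2(11)$, which is not the group of a regular polytope of rank at least four~\cite{LS2}. Otherwise the blocks are the points and hyperplanes of $\mathrm{PG}(d-1,q)$, with $d\geq3$, and $\rho_0$ is a duality. It must send the center of each elation in $B_2$ to its axis. But $B_2$ contains two elations with the same center and different axes, unless $d=3$ and $x_0,x_1$ are not incident. In that case $b=q^2+q+1$ is prime, so $q$ is not a square and $\PSL_3(q)=\mathrm{PGL}_3(q)$. Being generated by involutions, $B_2$ must be $\GL_2(q)$ with $q=3$. This group was excluded in the proof of Proposition~\ref{prop:affine}.
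\end{proof}

\section{Polyhedra with $q=v-1$}
\label{sec:valency}

A regular polyhedron is \emph{vertex-faithful} if its group acts faithfully on its $v$ vertices. If it has type $\{p,q\}$, then $q\leq v$ by~\cite[Proposition 3.1]{CM}. That paper settles the case $q=v$ and leaves $q=v-1$ open. Only neighborly polyhedra occur.

\begin{proposition}
The vertex-faithful regular polyhedra with $q=v-1$ are the four polyhedra of Theorem~\ref{thm:rank3}.
\end{proposition}

\begin{proof}
Those four are vertex-faithful, so it suffices to exclude multiple edges. Suppose that there are some, and put $\sigma=\rho_1\rho_2$. The proof of~\cite[Proposition 3.1]{CM} shows that $q=2k$, that $x_0$ has exactly $k$ neighbors $x_1\sigma^i$, and that $\rho_0\sigma^k\rho_0=\rho_2\sigma^k$. So the half-turn about a vertex fixes all its neighbors, and the half-turn about $x_1\sigma^i$ is $\rho_2\sigma^{k+2i}$. Since $\gen{\rho_0,\sigma^k}$ has order $8$ and $v=2k+1$ is odd, $k$ is even. By~\cite[Table 1]{CM}, we have $k\geq6$.

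The half-turn about $x_1$ fixes only two neighbors of $x_0$, one of which is $x_1$. So adjacent vertices have at most one common neighbor. Hence one of the $k$ other vertices not adjacent to $x_0$, say $y$, is adjacent to at least $k-2>k/2$ neighbors of $x_0$. The half-turns about these neighbors fix $y$, and they generate a group containing $\sigma^2$. As $\gen{\sigma^2}$ has two orbits of length $k/2$ on the neighbors of $x_0$, the vertex $y$ is adjacent to all of them. The classes of vertices with equal neighborhoods therefore have a common size greater than one. This size divides both $k$ and $2k+1$, a contradiction.
\end{proof}

\end{document}
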